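\documentclass[journal,twocolumn,10pt,letterpaper]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\cp}{\mathtt{P}_{\mathrm{MRC}}}
\newcommand{\sinr}{\mathtt{SINR}}
\newcommand{\snr}{\mathtt{SNR}}
\newcommand{\md}{m_{\mathrm{D}}}
\newcommand{\mi}{m_{\mathrm{I}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Freg}{{}_{2}\mathbf{F}_{1}}
\newcommand{\rv}[1]{\mathsf{#1}}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Success Probability Formula for Dual-Branch MRC under Spatial Interference Correlation and Nakagami Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maximal-ratio combining (MRC) is hard to analyze under interference because all antennas hear the same interferers, each through a different fading channel. Tanbourgi, Dhillon, Andrews and Jondral found the exact success probability of dual-branch interference-aware MRC in a Poisson field with Nakagami fading and receiver noise. This work gives a short and elementary proof of their theorem in full generality. We show that the function differentiated in their formula is the generating function of two counts, and we evaluate it as the probability that no disc in a Poisson family covers the receiver. The proof needs only the Erlang distribution, Poisson thinning and Euler's hypergeometric integral. It avoids conditioning on the point process, differentiating infinite products, and the fractional-moment formula used in the original derivation. The same argument also covers (i) interferer fading that is correlated across antennas, and (ii) any number of branches.
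\end{abstract}

\section{Introduction}

Maximal-ratio combining (MRC) is the standard way for a receiver to profit from several antennas. The branch signals are aligned in phase, weighted by their quality and added. When interference is treated as white noise, the resulting signal-to-interference-plus-noise ratio ($\sinr$) is the sum of the branch $\sinr$s \cite{brennan}. With thermal noise alone and independent fading, the summands are independent and the performance follows from a convolution. Interference changes this. A nearby interferer harms all branches at once, but it reaches each of them through a different channel. The branches are then neither independent nor subject to a common interference level.

For two antennas in a Poisson field of interferers, with Nakagami fading and receiver noise, the exact distribution of the sum was found by Tanbourgi, Dhillon, Andrews and Jondral \cite[Theorem~1]{tdaj}. Their formula involves two higher-order derivatives and a hypergeometric function. The aim of this paper is a simpler proof, one that also explains why the formula has this shape.

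\subsection{Related Work and Motivation}

Early stochastic-geometry analyses of MRC assumed a single interference level common to all antennas. For gamma-distributed signal power, the success probability is then a finite sum of derivatives of one Laplace transform \cite{hunter}. The true correlation was taken into account for selection combining in \cite{haenggi12}, and for dual-branch MRC with Rayleigh fading and no noise in \cite{tdaj0}. The general dual-branch result followed in \cite{tdaj}, and we know of no other proof of it. That proof conditions on the point process, writes the conditional tail of one branch and the conditional density of the other as derivatives of infinite products, and then averages with the probability generating functional (PGFL). The same pattern was later used for frequency diversity in \cite{tj}. More than two branches were left as an open direction in \cite{tdaj}, and have been treated through bounds \cite{tdaj0} and a mixture approximation \cite{ghosh}.

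Another line of work deals with the derivatives that Nakagami fading produces. General tools include sum-product functionals \cite{schilcher} and matrix Laplace transforms \cite{olson}. Closest to our treatment is \cite{yu}, where the derivatives for a single interference term are handled as coefficients of a power series. We use a two-variable form of this idea.

One can also condition on the interference powers themselves. Koufos and Dettmann \cite{koufos} work with the joint law of the two powers for MRC under Rayleigh fading, and approximate it by a bivariate gamma law. An exact calculation of this kind is considered in \cite[Sec.~II]{tdaj} and set aside, since the joint density has no closed form and a sum of non-identical gamma variables appears. Our proof takes this route and needs neither the joint density nor the law of that sum.

The remaining ingredients are classical. We use the vacancy probability of a Boolean model \cite{stoyan}, the device of absorbing fading gains into distances \cite{haenggi08}, and the beta--gamma change of variables that underlies Dirichlet averages \cite{carlson}. The contribution is the proof assembled from these tools.

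\subsection{Contributions and Outcomes}

\textit{Short proof for dual-branch MRC:} Theorem~\ref{thm:main} in Section~\ref{sec:main} is the main result of \cite{tdaj}, with no added restriction on the parameters. Its proof, in Appendix~\ref{app:proof}, consists of four short steps. The derivatives extract probabilities from a generating function, the exponential is a void probability, and the hypergeometric function is part of the mean area of a disc.

\textit{Comparison with the original proof:} Section~\ref{sec:comparison} identifies what the two proofs share and which parts of the original are no longer needed.

\textit{Extensions:} Section~\ref{sec:discussion} shows that the same steps apply to correlated fading on the interfering links and to $N$ branches. Theorem~\ref{thm:main} does not depend on these extensions.

\textbf{Notation:} Random variables are set in sans-serif type, as in \cite{tdaj}. We write $(z)^{+}\triangleq\max\{0,z\}$, use the convention $0^0=1$, and denote the regularized Gauss hypergeometric function by $\Freg(a,b,c;x)\triangleq{}_2F_1(a,b,c;x)/\Gamma(c)$.

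\section{System Model}\label{sec:model}

The model is that of \cite{tdaj}. A receiver with $N$ antennas sits at the origin, at distance $d>0$ from its transmitter. The interferer locations $\rv{x}_i$ form a stationary Poisson point process (PPP) $\Phi\subset\mathbb{R}^2$ of density $\lambda$. Power decays with distance with exponent $\alpha>2$, and we put $\delta\triangleq2/\alpha\in(0,1)$.

The power gain to antenna $n$ is $\rv{g}_n$ for the desired transmitter and $\rv{h}_{n,i}$ for interferer $i$. The gains are independent of each other and of $\Phi$. Each has a density of the form
\begin{equation}\label{eq:gamma}
f(y)=\frac{m^m y^{m-1}}{\Gamma(m)}\,e^{-my},\qquad y>0.
\end{equation}
For the $\rv{g}_n$, the Nakagami parameter $m$ is a positive integer $\md$. For the $\rv{h}_{n,i}$, it is any real number $\mi>0$.

The normalized interference power at antenna $n$ is $\rv{I}_n\triangleq d^{\alpha}\sum_{i}\rv{h}_{n,i}\|\rv{x}_i\|^{-\alpha}$. It is almost surely finite, because the unit disc holds finitely many interferers and those outside it contribute a finite mean. With average signal-to-noise ratio $\snr$, interference-aware MRC has
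\begin{equation}\label{eq:sinr}
\sinr_{\mathrm{MRC}}\triangleq\sum_{n=1}^{N}\frac{\rv{g}_n}{\rv{I}_n+\snr^{-1}}.
\end{equation}
We allow $\lambda=0$ or $\snr=\infty$, but not both, so the denominators are almost surely positive.

\section{Success Probability of Dual-Branch MRC}\label{sec:main}

For a threshold $T>0$, the success probability is $\cp\triangleq\Prob(\sinr_{\mathrm{MRC}}\geq T)$. We abbreviate
\[
C\triangleq d^{2}\,\Gamma(1-\delta)\,(\md/\mi)^{\delta}.
\]

\begin{theorem}[Success probability of dual-branch MRC \cite{tdaj}]\label{thm:main}
For $N=2$,
\begin{equation}\label{eq:main}
\cp=\sum_{k=0}^{\md-1}\frac{(-1)^{k+\md}}{k!\,\Gamma(\md)}\int_0^\infty
\frac{\partial^{k+\md}G_z}{\partial s^{k}\,\partial t^{\md}}(1,1)\,\frac{\mathrm dz}{z},
\end{equation}
where
\begin{multline}\label{eq:G}
G_z(s,t)\triangleq\exp\Big(-\frac{(T-z)^{+}s\md}{\snr}-\frac{zt\md}{\snr}\\
-\pi\lambda\mathcal{A}(z,s,t)\Big).
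\end{multline}
For $0<z<T$,
\begin{multline}\label{eq:A1}
\mathcal{A}(z,s,t)=C\,s^{\delta}(T-z)^{\delta}\,\Gamma(\delta+2\mi)\\
\times\Freg\Big(-\delta,\mi,2\mi;1-\frac{zt}{(T-z)s}\Big),
\end{multline}
and for $z\geq T$,
\begin{equation}\label{eq:A2}
\mathcal{A}(z,s,t)=C\,(zt)^{\delta}\,\frac{\Gamma(\delta+\mi)}{\Gamma(\mi)}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:proof}.
\end{IEEEproof}

\begin{remark}[Meaning of the formula]
Imagine that each branch receives random hits, at a rate equal to $\md$ times its interference-plus-noise power. The time of the $\md$-th hit then has the law of the branch $\sinr$. Success means that this hit comes at some time $z$ on branch~2, while branch~1 has had fewer than $\md$ hits by time $(T-z)^{+}$. This accounts for the integral and the sum in \eqref{eq:main}. The function $G_z(s,t)$ is the joint generating function of the two hit counts, evaluated at $(1-s,1-t)$.
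\end{remark}

\section{Comparison with the Original Proof}\label{sec:comparison}

Both proofs integrate over the $\sinr$ of the second branch, use the Erlang tail, and arrive at a moment of order $\delta$ of a weighted sum of two gains. These features reflect the form of the statement. Table~\ref{tab:comparison} shows where the proofs differ.

\begin{table}[!t]
\renewcommand{\arraystretch}{1.3}
\caption{Ingredients of the two proofs of Theorem~\ref{thm:main}}
\label{tab:comparison}
\centering
\footnotesize
\begin{tabular}{p{1.5cm}|p{3.2cm}|p{2.6cm}}
\hline
\textbf{Task} & \textbf{Proof in \cite{tdaj}} & \textbf{Proof given here}\\
\hline
Separate the branches & Condition on $\Phi$, on one branch $\sinr$, and on each sequence of gains in turn & Condition once, on two real numbers\\
\hline
Obtain the derivatives & Two differentiated infinite products; four exchanges of derivative and expectation & Coefficients of one power series\\
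\hline
Average over interferers & PGFL, then a radial integral evaluated as in \cite{ganti} & Void probability and area of a disc\\
\hline
Obtain $\Freg$ & Fractional-moment formula of \cite{wolfe}, then an improper integral whose value is stated & One substitution and Euler's integral\\
\hline
\end{tabular}
\end{table}

The main saving comes from averaging first and differentiating last. In \cite{tdaj}, derivatives are introduced separately in each branch while $\Phi$ is fixed, and must then be carried through the later expectations. Here the success probability is written in terms of two counts before any derivative appears. Their generating function has probabilities as coefficients, so it converges automatically and no dominating function has to be found.

The second saving is in the special function. The original route converts the moment of order $\delta$ back into an integral over $(0,\infty)$ of a Laplace transform, which still has to be evaluated. Splitting the two gains into their total and their proportion gives Euler's integral directly.

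\section{Discussion}\label{sec:discussion}

Only the last step of the proof uses the law of the interferer gains, and no step relies on having just two antennas. We record both consequences.

\subsection{Correlated Fading on the Interfering Links}

\begin{corollary}[General interferer fading]
Let the pairs $(\rv{h}_{1,i},\rv{h}_{2,i})$ be independent copies of any pair $(\rv{h}_1,\rv{h}_2)$ of positive random variables with finite means, independent of $\Phi$, $\rv{g}_1$ and $\rv{g}_2$. Then \eqref{eq:main} and \eqref{eq:G} hold with
\[
\mathcal{A}(z,s,t)=d^2\,\Gamma(1-\delta)\,\md^{\delta}\,
\E\big[\big(s(T-z)^{+}\rv{h}_1+tz\rv{h}_2\big)^{\delta}\big].
\]
\end{corollary}
\begin{IEEEproof}
Follow Appendix~\ref{app:proof} and stop at \eqref{eq:area}.
\end{IEEEproof}

The gains $\rv{h}_1$ and $\rv{h}_2$ may be dependent, in which case conditioning on $\Phi$ alone would not separate the branches. The choice $\rv{h}_1=\rv{h}_2$ gives the full-correlation model of \cite[Sec.~IV]{tdaj}.

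\subsection{More than Two Branches}

We return to the independent Nakagami gains of Section~\ref{sec:model}. Given $z_2,\ldots,z_N>0$, put $z_1\triangleq(T-z_2-\cdots-z_N)^{+}$.

\begin{proposition}[Success probability of $N$-branch MRC]\label{prop:N}
For $N\geq2$,
\begin{multline}
\cp=\sum_{k=0}^{\md-1}\frac{(-1)^{k+(N-1)\md}}{k!\,\Gamma(\md)^{N-1}}
\int_{(0,\infty)^{N-1}}\partial_{s_1}^{k}\partial_{s_2}^{\md}\cdots\partial_{s_N}^{\md}\\
\Big[e^{-\frac{\md}{\snr}\sum_n s_nz_n-\pi\lambda\mathcal{A}_N}\Big]_{s_1=\cdots=s_N=1}
\frac{\mathrm dz_2\cdots\mathrm dz_N}{z_2\cdots z_N},
\end{multline}
where
\begin{multline}
\mathcal{A}_N\triangleq C\,\frac{\Gamma(\delta+N\mi)}{\Gamma(\mi)^{N}}
\int\Big(\sum_{n=1}^{N}b_ns_nz_n\Big)^{\delta}\\
\times\prod_{n=1}^{N}b_n^{\mi-1}\,\mathrm db_2\cdots\mathrm db_N
\end{multline}
and the last integral runs over all positive $b_1,\ldots,b_N$ with sum one.
\end{proposition}
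\begin{IEEEproof}
We repeat Appendix~\ref{app:proof}. Given $\rv{W}_n\triangleq\md(\rv{I}_n+\snr^{-1})$ for $n=1,\ldots,N$, let $\rv{K}_1,\ldots,\rv{K}_N$ be independent Poisson variables with means $z_n\rv{W}_n$. Step~1, with one Erlang tail and $N-1$ Erlang densities, gives
\[
\cp=\int\Prob(\rv{K}_1<\md,\ \rv{K}_2=\cdots=\rv{K}_N=\md)
\prod_{n=2}^{N}\frac{\md\,\mathrm dz_n}{z_n}.
\]
Step~2 extracts these probabilities from $\E[\prod_n(1-s_n)^{\rv{K}_n}]=\E[\exp(-\sum_n s_nz_n\rv{W}_n)]$. Step~3 applies with $\rv{H}_i=\md\sum_n s_nz_n\rv{h}_{n,i}$. In Step~4, the substitution $h_n=rb_n$ has Jacobian $r^{N-1}$. The integral over $r$ then equals $\Gamma(\delta+N\mi)/\mi^{\delta+N\mi}$, which leaves $\mathcal{A}_N$.
\end{IEEEproof}

\section{Conclusion and Future Work}

We gave an elementary proof of the success probability formula of \cite{tdaj} for dual-branch MRC. Two counts describe the success event, a void probability gives their generating function, and Euler's integral identifies its exponent. The argument also handles correlated interferer fading and any number of antennas.

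Proposition~\ref{prop:N} is exact, but the dimension of its integrals grows with $N$, and we have not studied its numerical evaluation. A form that remains practical for large arrays would be useful. Another question is whether an equally short argument exists for non-integer $\md$, where the tail of the desired gain is no longer a finite Poisson sum.

\appendix

\subsection{Standard Facts}\label{app:facts}

The proof uses the following three facts.
\begin{enumerate}[i)]
\item \textit{Erlang distribution.} Let $p_k(x)\triangleq x^ke^{-x}/k!$. A gamma variable with integer shape $m\geq1$ and rate $w>0$ has density $(m/x)\,p_m(wx)$ at $x>0$, and tail probability $\sum_{k=0}^{m-1}p_k(wx)$ at $x\geq0$.

\item \textit{Thinning} \cite[Ch.~5]{kingman}. Give the points of $\Phi$ i.i.d.\ marks, and keep or delete each point according to its own position and mark. If a point at $x$ is kept with probability $p(x)$, where $p$ is integrable, then the number of kept points is Poisson with mean $\lambda\int_{\mathbb{R}^2}p(x)\,\mathrm dx$.

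\item \textit{Euler's integral} \cite[Eq.~(15.6.1)]{nist}. For real $a$, $m>0$ and $x<1$,
\[
\Freg(a,m,2m;x)=\frac{1}{\Gamma(m)^2}\int_0^1\frac{(b(1-b))^{m-1}}{(1-xb)^{a}}\,\mathrm db.
\]
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:proof}

\textit{Step 1: Two counts.} Put $\rv{W}_n\triangleq\md(\rv{I}_n+\snr^{-1})$. For $z>0$, let $\rv{K}$ and $\rv{L}$ be, given $(\rv{W}_1,\rv{W}_2)$, independent Poisson variables with means $(T-z)^{+}\rv{W}_1$ and $z\rv{W}_2$.

Given $(\rv{W}_1,\rv{W}_2)$, the branch $\sinr$s $\md\rv{g}_n/\rv{W}_n$ are independent gamma variables with shape $\md$ and rates $\rv{W}_n$. By fact~i), the first is at least $T-z$ with probability $\Prob(\rv{K}<\md\mid\rv{W}_1,\rv{W}_2)$, and the second has density $(\md/z)\,\Prob(\rv{L}=\md\mid\rv{W}_1,\rv{W}_2)$ at $z$. Multiply the two, integrate over $z$ and take expectations. All terms are nonnegative, so
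\begin{equation}\label{eq:counts}
\cp=\sum_{k=0}^{\md-1}\int_0^\infty\md\,\Prob(\rv{K}=k,\rv{L}=\md)\,\frac{\mathrm dz}{z}.
\end{equation}

\textit{Step 2: Their generating function.} Fix $z>0$. For $s,t\in(0,2)$, put $u\triangleq\md s(T-z)^{+}$ and $v\triangleq\md tz$. A Poisson variable with mean $\theta$ has generating function $e^{-s\theta}$ at $1-s$. Hence
\begin{multline}\label{eq:pgf}
\sum_{k,\ell\geq0}\Prob(\rv{K}=k,\rv{L}=\ell)\,(1-s)^{k}(1-t)^{\ell}\\
=e^{-(u+v)/\snr}\,\E\big[e^{-u\rv{I}_1-v\rv{I}_2}\big],
\end{multline}
and the series converges absolutely. Steps~3 and~4 show that the last expectation is $e^{-\pi\lambda\mathcal{A}(z,s,t)}$. Thus \eqref{eq:pgf} is the Taylor series of $G_z$ at $(1,1)$, and
\[
\Prob(\rv{K}=k,\rv{L}=\md)=\frac{(-1)^{k+\md}}{k!\,\md!}\,
\frac{\partial^{k+\md}G_z}{\partial s^{k}\,\partial t^{\md}}(1,1).
\]
Since $\md/\md!=1/\Gamma(\md)$, this turns \eqref{eq:counts} into \eqref{eq:main}.

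\textit{Step 3: A void probability.} Put $\rv{H}_i\triangleq u\rv{h}_{1,i}+v\rv{h}_{2,i}$, and let the $\rv{y}_i$ be unit-mean exponential variables, independent of each other and of everything else. Draw a disc of radius $\rv{R}_i\triangleq d\,(\rv{H}_i/\rv{y}_i)^{1/\alpha}$ around $\rv{x}_i$. We compute in two ways the probability that no disc covers the origin.

Disc $i$ misses the origin exactly when $\rv{y}_i>d^{\alpha}\rv{H}_i\|\rv{x}_i\|^{-\alpha}$. These thresholds sum to $u\rv{I}_1+v\rv{I}_2$, so all discs miss it with probability $\E[e^{-u\rv{I}_1-v\rv{I}_2}]$. On the other hand, by fact~ii), the number of discs covering the origin is Poisson with mean $\lambda\int\Prob(\rv{R}\geq\|x\|)\,\mathrm dx=\lambda\,\E[\pi\rv{R}^2]$, where we drop the index $i$. Therefore $\E[e^{-u\rv{I}_1-v\rv{I}_2}]=e^{-\pi\lambda\E[\rv{R}^2]}$, with
\begin{equation}\label{eq:area}
\E[\rv{R}^2]=d^2\,\E[\rv{y}^{-\delta}]\,\E[\rv{H}^{\delta}]
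=d^2\,\Gamma(1-\delta)\,\E[\rv{H}^{\delta}]<\infty.
\end{equation}

\textit{Step 4: The mean area.} If $z\geq T$, then $u=0$, and \eqref{eq:gamma} gives $\E[\rv{H}^{\delta}]=(v/\mi)^{\delta}\,\Gamma(\delta+\mi)/\Gamma(\mi)$. If $z<T$, substitute $(h_1,h_2)=(r(1-b),rb)$, with Jacobian $r$, in the joint density of the two gains. By fact~iii),
\begin{align*}
\E[\rv{H}^{\delta}]&=\frac{\mi^{2\mi}}{\Gamma(\mi)^2}\int_0^\infty r^{\delta+2\mi-1}e^{-\mi r}\,\mathrm dr\\
&\quad\times\int_0^1\big(u(1-b)+vb\big)^{\delta}\big(b(1-b)\big)^{\mi-1}\,\mathrm db\\
&=\Big(\frac{u}{\mi}\Big)^{\delta}\Gamma(\delta+2\mi)\,
\Freg\Big(-\delta,\mi,2\mi;1-\frac{v}{u}\Big).
\end{align*}
With the values of $u$ and $v$ inserted, \eqref{eq:area} becomes \eqref{eq:A2} in the first case and \eqref{eq:A1} in the second. So $\E[\rv{R}^2]=\mathcal{A}(z,s,t)$, which completes the proof.\hfill$\blacksquare$

\end{document}
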